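\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cd}{\op{cd}}
\newcommand{\Cl}{\op{Cl}}

\begin{document}

\title{On enumerating factorizations of arbitrary elements\\ in reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

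\begin{abstract}
We extend Douvropoulos' structure theorem for reflection factorizations from regular elements to all elements of a complex reflection group. The generating function is always divisible by an explicit product of cyclotomic polynomials, determined by the eigenspaces of the element, and it has a period governed by the orbits of the element on roots. For real groups we find the corresponding Taylor coefficient at every root of unity, and show that the exponents are the best that these eigenspaces allow. We also give a weighted version.
\end{abstract}

\section{Introduction}

Hurwitz found that the long cycle of $S_n$ has $n^{n-2}$ shortest factorizations into transpositions, and Jackson later counted its factorizations of every length. The same problem makes sense for an element $g$ of any complex reflection group $W$, with set of reflections $\cR$. Character theory gives an answer of the form
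\begin{equation}\label{EQ: FAC}
\op{FAC}_{W,g}(t):=\sum_{l\geq0}\#\{(\tau_1,\dots,\tau_l)\in\cR^l\mid \tau_1\cdots\tau_l=g\}\,\frac{t^l}{l!}=\frac{e^{t|\cR|}}{|W|}\,P_g(e^{-t}),
\end{equation}
for a polynomial $P_g(X)$. Chapuy and Stump \cite{CS} proved that $P_c(X)=(1-X^h)^n$ for a Coxeter element $c$, of order $h$, in an irreducible well-generated group of rank $n$. Michel \cite{Mic} gave a case-free proof for Weyl groups. Douvropoulos \cite[Thm.~3.6]{Dou} then explained the formula in general, by showing that for every \emph{regular} element $g$, of order $|g|$ and reflection length $l_R(g)$, there is a polynomial $\Phi$ with
\begin{equation}\label{EQ: Dou}
P_g(X)=\big(1-X^{|g|}\big)^{l_R(g)}\cdot\Phi\big(X^{|g|}\big).
\end{equation}

Later work has refined the Coxeter case with weights \cite{CD}, counted shortest full factorizations of parabolic quasi-Coxeter elements \cite{DLM3}, and reduced the groups $G(r,p,n)$ to the symmetric group \cite{DLM1,FG}. In $S_n$ all cycle types are accessible through the infinite wedge, where factors like those in \eqref{EQ: Dou} appear naturally \cite{OP,DHR}. For an arbitrary element of an arbitrary $W$, however, the only factor of $P_g$ that we know of in the literature is $(1-X)^{l_R(g)}$; compare \cite[\S3.2]{DLM1}.

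\subsubsection*{Beyond regular elements}

Our goal is to remove the regularity assumption. Let $V_d(g)$ be the sum of those eigenspaces of $g$ whose eigenvalues have order divisible by $d$. Let $\ell_d(g)$ be the smallest codimension of the fixed space of an element of $W$ that agrees with $g$ on $V_d(g)$. Writing $\varphi_d$ for the cyclotomic polynomials, we prove in Thm.~\ref{Thm: main} that for \emph{every} $W$ and \emph{every} $g\in W$,
\begin{equation}\label{EQ: intro}
\prod_{d\geq1}\varphi_d(X)^{\ell_d(g)}\quad\text{divides}\quad P_g(X).
\end{equation}
In particular, $P_g$ is divisible by $\prod_\lambda(1-X^{\op{ord}(\lambda)})$, where $\lambda$ runs over the eigenvalues $\lambda\neq1$ of $g$ with multiplicity. Another special case is that the Chapuy--Stump product of a parabolic Coxeter element still divides $P_g$ when the factors range over the whole ambient group.

We also prove \eqref{EQ: Dou} for all $g$, with $|g|$ replaced by a number $\pi(g)$ that equals $|g|$ for regular elements. In a real group, $\pi(g)$ is the greatest common divisor of the lengths of the orbits of $g$ on roots. For real groups we show moreover that no exponent in \eqref{EQ: intro} can be raised using only the action of $g$ on $V_d(g)$, and we give a criterion for it to be the exact multiplicity for a given $g$ (Thm.~\ref{Thm: sharp}). In the complex case one might hope to use the same gcd, or to replace codimension by reflection length in \eqref{EQ: intro}. Both statements are false (Example~\ref{Ex: counter}).

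As in \cite{Dou}, the main tool is Malle's permutation $\Psi$ of the irreducible characters, which we use in Opdam's form, as the monodromy of the Knizhnik--Zamolodchikov (KZ) connection. The new ingredient is a rule that compares $\Psi$ with its analog for the stabilizer of an arbitrary eigenvector. Since that eigenvector need not be regular, the rule can be applied to the eigenvectors of $g$ one after another.

\subsubsection*{Summary}

Section~\ref{Sec: groups} introduces the invariants $\ell_d(g)$ and $\pi(g)$. Section~\ref{Sec: Frobenius} derives the main results from a technical lemma (Lemma~\ref{Lem: key}), which is proved in Section~\ref{Sec: KZ}. Section~\ref{Sec: weighted} treats the weighted enumeration. The arguments are case-free, apart from one factor of $2$ in $\pi(g)$ for real groups (see \S\ref{Sec: uniformity}).

\section{Complex reflection groups and eigenspaces}\label{Sec: groups}

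Let $V\cong\CC^n$ be a Hermitian space and $W\leq \op{U}(V)$ a nontrivial finite group generated by reflections, not necessarily irreducible. We write $\cA$ for its set of reflecting hyperplanes. A \emph{root} of $H\in\cA$ is any nonzero vector orthogonal to $H$. A vector is \emph{regular} if it lies on no $H\in\cA$, and $g\in W$ is \emph{regular} if it has a regular eigenvector; the corresponding eigenvalue then has order $|g|$.

The pointwise stabilizer $W_U$ of a subset $U\subset V$ is called a \emph{parabolic subgroup}. By Steinberg's theorem it is generated by the reflections it contains. For $H\in\cA$, the group $W_H$ is cyclic, of order $e_H$.

We put $\cd(g):=\op{codim}V^g$. Then $\cd(g)\leq l_R(g)$, and in a factorization of $g$ into exactly $\cd(g)$ reflections every factor fixes $V^g$ pointwise. When $W$ is real, we have $\cd(g)=l_R(g)$, and the $(-1)$-eigenspace of any involution is spanned by pairwise orthogonal roots (see \cite[\S2]{Car}, whose proofs apply to all real groups). In that case a reflection $\tau$ that fixes $V^g$ pointwise satisfies
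\begin{equation}\label{EQ: drop}
\cd(\tau g)<\cd(g),
\end{equation}
because $\tau g$ also fixes $V^g$ and $\det=(-1)^{\cd}$.

\begin{definition}\label{Def: ell}
For $g\in W$ and $d\geq1$, let $V_d(g)$ be the sum of the eigenspaces of $g$ for eigenvalues of order divisible by $d$. With the normalization $\varphi_1=1-X$, we set
$$\ell_d(g):=\min\{\cd(ug)\mid u\in W_{V_d(g)}\}\qquad\text{and}\qquad D_g(X):=\prod_{d\geq1}\varphi_d(X)^{\ell_d(g)}.$$
The product is finite, since $\ell_d(g)=0$ when $V_d(g)=0$.
\end{definition}

\begin{proposition}\label{Prop: D}\leavevmode
\begin{enumerate}
\item $D_g$ is divisible by $\prod_{\lambda}(1-X^{\op{ord}(\lambda)})$, the product running over the eigenvalues $\lambda\neq1$ of $g$ with multiplicity.
\item Let $L=L_1\times\dots\times L_s$ be a parabolic subgroup, decomposed into irreducible factors. If $g=g_1\cdots g_s$ with $g_i$ regular in $L_i$, then $D_g=\prod_i(1-X^{|g_i|})^{\cd(g_i)}$.
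\end{enumerate}
\end{proposition}
\begin{proof}
We have $\ell_1(g)=\cd(g)$. For $d>1$, the element $g$ fixes no nonzero vector of $V_d(g)$, so $\ell_d(g)\geq\dim V_d(g)$. This proves the first part.

If a reflection group $N$ is normalized by $g$, then each of the spaces $V^{ug}$, $u\in N$, lies in one of maximal dimension \cite[Thm.~6.2]{Spr}. Taking $N=W_{V_d(g)}$, we see that the minimum defining $\ell_d(g)$ is attained by an element that fixes $V^g$ pointwise. Such an element lies in $L$, so $\ell_d(g)$ may be computed in $L$, one factor at a time. If $d$ divides $|g_i|$, then $V_d(g_i)$ contains a regular vector for $L_i$ and the factor contributes $\cd(g_i)$. Otherwise $V_d(g_i)=0$ and it contributes $0$.
\end{proof}

The length of the $\langle g\rangle$-orbit of a vector is the least common multiple of the orders of the eigenvalues that occur in it. Hence, for a root $\nu$ of $H$,
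\begin{equation}\label{EQ: orbits}
V_d(g)\not\subset H\quad\Longrightarrow\quad d\text{ divides the length of the orbit of }\nu,
\end{equation}
and the converse holds when $d$ is a prime power.

We fix a number field $K\subset\CC$ over which $W$ can be written in some basis of $V$, for instance its field of definition. Let $m$ be the number of roots of unity in $K$. For real groups we take $K$ real, so that $m=2$.

\begin{definition}\label{Def: pi}
Let $\delta(g)$ be the gcd of the lengths of the $\langle g\rangle$-orbits of all roots. If $W$ is real, we set $\pi(g):=\delta(g)$. Otherwise, $\pi(g)$ is the least common multiple of $\delta(g)/\gcd(\delta(g),m)$ and of the orders of all eigenvalues that powers of $g$ have on regular vectors.
\end{definition}

If $g$ is regular, then $\pi(g)=\delta(g)=|g|$ by \eqref{EQ: orbits}. That orbits on roots might explain \eqref{EQ: Dou} for regular elements was suggested at the end of \cite[\S3]{Dou}.

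\section{Frobenius lemma at roots of unity}\label{Sec: Frobenius}

The central element $z:=\sum_{\tau\in\cR}(1-\tau)$ acts on the irreducible representation with character $\chi$ by the \emph{Coxeter number} $c_\chi$. This is an integer between $0$ and $|\cR|+|\cA|$, and it vanishes only for the trivial character \cite[\S3, \S4.3]{Dou}. Since $g$ and $g^{-1}$ have the same number of factorizations of each length, the Frobenius lemma \cite[Corol.~3.4]{Dou} says that \eqref{EQ: FAC} holds with
$$P_g(X)=P_{W,g}(X):=\sum_{\chi\in\op{Irr}(W)}\chi(1)\chi(g)X^{c_\chi}=\op{tr}_{\CC W}(gX^z).$$
The coefficients are Galois-invariant algebraic integers, so $P_g\in\ZZ[X]$. We have $P_g(0)=1$, and by \eqref{EQ: FAC} the multiplicity of the root $X=1$ is exactly $l_R(g)$.

Extend $g\mapsto P_g$ linearly to a map $x\mapsto P(x;X)$. For a root of unity $\xi$ we then have
\begin{equation}\label{EQ: rotate}
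P(x;\xi X)=P(\xi^zx;X).
\end{equation}
To study $P_g$ near $\xi$, we will determine which conjugacy classes can occur in $\xi^zg$.

\subsection{Parabolic cosets and chains of eigenvectors}

A \emph{parabolic coset} is a set $C=W_Ug$, where $g\in W$ and $U$ is a $g$-stable subspace. It determines the groups $W_C:=W_U$ and $G_C:=W_U\langle g\rangle$, and the central element $z_C:=\sum_{\tau\in\cR\cap W_C}(1-\tau)$ of $\CC G_C$. The group $W$ is itself a parabolic coset. For $v\in V$ and a root of unity $\zeta$, the set
$$C(v,\zeta):=\{w\in C\mid wv=\zeta v\}$$
is either empty or a parabolic coset with group $W_C\cap W_v$.

The space $\CC G_C/[\CC G_C,\CC G_C]$ has the conjugacy classes $[w]$ of $G_C$ as a basis. This basis is orthogonal for the form $\langle x,y\rangle=\sum_{\chi\in\op{Irr}(G_C)}\chi(x)\overline{\chi(y)}$. Let $\Cl(C)$ be the span of the classes contained in $C$. It is graded by $\cd$, and $z_C$ acts on it as a self-adjoint operator with integer eigenvalues. An inclusion $C'\subset C$ induces a graded map $\iota:\Cl(C')\to\Cl(C)$. Note that $P(x;X)$ is well defined for $x\in\Cl(W)$.

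The proof of the next lemma occupies Section~\ref{Sec: KZ}.

\begin{lemma}[The technical lemma]\label{Lem: key}
For every parabolic coset $C$ there is a unitary operator $\Psi_C$ on $\Cl(C)$, commuting with $z_C$, such that:
\begin{enumerate}
\item[(a)] $\Psi_C=\op{id}$ if $z_C=0$, and $P(\Psi_Wx;X)=P(x;X)$ for all $x\in\Cl(W)$;
\item[(b)] whenever $C'=C(v,\zeta)$ is nonempty, $\ \zeta^{z_C}\,\Psi_C\circ\iota=\iota\circ\zeta^{z_{C'}}\,\Psi_{C'}$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{Prop: Psi}
The operators $\Psi_C$ preserve the grading by $\cd$. Moreover, $\Psi_C^m\circ\iota=\iota\circ\Psi_{C'}^m$ for every nonempty $C'=C(v,\zeta)$.
\end{proposition}
\begin{proof}
Given $w\in C$, pick a generic $v\in V^w$, so that $W_v=W_{V^w}$. By (b) with $\zeta=1$, the element $\Psi_C[w]$ is a combination of classes that meet $C(v,1)$, and these have $\cd\leq\cd(w)$. So $\Psi_C$ preserves the filtration by $\cd$. As it is unitary and distinct classes are orthogonal, it preserves the grading.

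For the second claim, let $\sigma\in\op{Aut}(\CC/K)$ act on coordinates in a basis where $W$ is written over $K$. Then $C(\sigma v,\sigma\zeta)=C'$, so (b) also holds with $\sigma\zeta$ in place of $\zeta$. Decompose $\Cl(C')$ and $\Cl(C)$ into joint eigenspaces for $(z_{C'},\Psi_{C'})$ and $(z_C,\Psi_C)$. If $\iota$ has a nonzero block from the eigenvalues $(c',\theta')$ to the eigenvalues $(c,\theta)$, then $\sigma(\zeta^{c-c'})=\theta'/\theta$ for all $\sigma$. Thus $\theta'/\theta$ is a root of unity in $K$, and $\theta^m=\theta'^m$.
\end{proof}

Now let $C_0$ be a parabolic coset, $g\in C_0$, and $U\subset V_d(g)$ a $g$-stable subspace. Choose a basis $v_1,\dots,v_r$ of $U$ with $gv_i=\zeta_iv_i$, and put $C_i:=C_{i-1}(v_i,\zeta_i)$. Any $d$-th root of unity $\xi$ is a power of each $\zeta_i$, say $\xi=\zeta_i^{j_i}$. We define
$$\Theta:=\big(\Psi_{C_0}^{-j_1}\,\iota\,\Psi_{C_1}^{j_1}\big)\circ\cdots\circ\big(\Psi_{C_{r-1}}^{-j_r}\,\iota\,\Psi_{C_r}^{j_r}\big):\ \Cl(C_r)\longrightarrow\Cl(C_0).$$
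Unless we say otherwise, $C_0=W$, and then $C_r=W_Ug$.

\begin{proposition}\label{Prop: chain}
The map $\Theta$ preserves the grading by $\cd$, and
\begin{equation}\label{EQ: chain}
\xi^{z_{C_0}}\circ\iota=\Theta\circ\xi^{z_{C_r}}.
\end{equation}
If all $j_i$ are congruent to one integer $j$ modulo $m$, then $\Theta=\Psi_{C_0}^{-j}\,\iota\,\Psi_{C_r}^{j}$. If in addition $C_0=W$ and $W_U=1$, then $P_g(\xi X)=P_g(X)$.
\end{proposition}
\begin{proof}
Applying (b) $j_i$ times gives $\xi^{z_{C_{i-1}}}\iota=(\Psi_{C_{i-1}}^{-j_i}\iota\Psi_{C_i}^{j_i})\,\xi^{z_{C_i}}$, and these identities compose to \eqref{EQ: chain}. By Prop.~\ref{Prop: Psi}, each factor of $\Theta$ is graded and depends only on $j_i$ modulo $m$. When these residues agree, the product telescopes. In the last case we obtain $\xi^z[g]=\Psi_W^{-j}[g]$, and the claim follows from (a) and \eqref{EQ: rotate}.
\end{proof}

\subsection{The main theorem}

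\begin{theorem}\label{Thm: main}
Let $W$ be a complex reflection group and $g$ an \textbf{arbitrary} element of $W$.
\begin{enumerate}
\item There is a polynomial $Q_g\in\ZZ[X]$, with constant term $1$, such that
$$\op{FAC}_{W,g}(t)=\frac{e^{t|\cR|}}{|W|}\cdot\Big[Q_g(X)\prod_{d\geq1}\varphi_d(X)^{\ell_d(g)}\Big]\Big|_{X=e^{-t}}.$$
\item There is a polynomial $\Phi_g\in\ZZ[X]$, of degree at most $\frac{|\cR|+|\cA|}{\pi(g)}-l_R(g)$, with $\Phi_g(0)=1$ and $\Phi_g(1)\neq0$, such that
$$\op{FAC}_{W,g}(t)=\frac{e^{t|\cR|}}{|W|}\cdot\Big[(1-X)^{l_R(g)}\,\Phi_g(X)\Big]\Big|_{X=e^{-t\pi(g)}}.$$
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\xi$ have order $d$ and take $U=V_d(g)$. All elements of $C_r=W_Ug$ have $\cd\geq\ell_d(g)$. By \eqref{EQ: rotate} and Prop.~\ref{Prop: chain}, $P_g(\xi X)$ is therefore a linear combination of polynomials $P_w(X)$ with $l_R(w)\geq\cd(w)\geq\ell_d(g)$. So $\xi$ is a root of $P_g$ of multiplicity at least $\ell_d(g)$. This proves the first part.

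For the second part, it suffices to show that the group $\Gamma=\{\xi\mid P_g(\xi X)=P_g(X)\}$ contains all $\pi(g)$-th roots of unity. Indeed, $P_g$ is then a polynomial in $X^{\pi(g)}$, and the remaining claims follow from the properties of $P_g$ listed above. We use the last statement of Prop.~\ref{Prop: chain} twice.

If $g^j$ has a regular $\xi$-eigenvector, take $U=\ker(g^j-\xi)$ and all $j_i=j$. This gives $\xi\in\Gamma$.

If a prime power $q$ divides $\delta(g)$, take $U=V_q(g)$. By the converse of \eqref{EQ: orbits} we have $W_U=1$. For $\xi=e^{2\pi im/q}$, which has order $q/\gcd(q,m)$, all $j_i$ can be chosen divisible by $m$. Again $\xi\in\Gamma$.

This finishes the proof when $W$ is not real. When $W$ is real, it finishes the proof for odd $q$, and Lemma~\ref{Lem: two} below treats the powers of $2$.
\end{proof}

For regular $g$, the second part is \eqref{EQ: Dou}. The first part has the following consequences.

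\begin{corollary}\label{Cor: main}
Let $W$ be a complex reflection group and $g\in W$.
\begin{enumerate}
\item $P_g$ is divisible by $\prod_{\lambda\neq1}(1-X^{\op{ord}(\lambda)})$, where $\lambda$ runs over the eigenvalues of $g$ with multiplicity.
\item If $g$ is a Coxeter element of a parabolic subgroup whose components have ranks $n_i$ and Coxeter numbers $h_i$, then $\prod_i(1-X^{h_i})^{n_i}$ divides $P_{W,g}$.
\item The number of reduced reflection factorizations of $g$ is an integer multiple of
$$\frac{l_R(g)!}{|W|}\prod_{p\text{ prime}}\ \prod_{a\geq1}p^{\,\ell_{p^a}(g)}.$$
\item The exponential generating function of those factorizations of $g$ whose factors generate $W$, viewed in $\mathbb{Q}[X^{\pm1}]$ with $X=e^{-t}$, is also divisible by $D_g$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first two parts follow from Prop.~\ref{Prop: D}. For the third, the number in question is $l_R(g)!/|W|$ times the value at $1$ of $P_g/(1-X)^{l_R(g)}$. This polynomial is divisible in $\ZZ[X]$ by $\prod_{d>1}\varphi_d^{\ell_d(g)}$, and $\varphi_{p^a}(1)=p$. For the last part, M\"obius inversion writes the series as a linear combination of the $\op{FAC}_{W',g}$ over reflection subgroups $W'\ni g$, and passing from $W$ to $W'$ cannot decrease $\ell_d(g)$.
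\end{proof}

\begin{example}
The element $g=(123)(45)\in S_5$ is not regular. The character table gives
$$P_g=1-4X^5+5X^8-5X^{12}+4X^{15}-X^{20},$$
which is indeed divisible by $D_g=(1-X^3)^2(1-X^2)$.

In $E_7$, let $-g$ be a Coxeter element of the parabolic subgroup $E_6$. Then $g$ has characteristic polynomial $\varphi_2\varphi_6\varphi_{12}$. No root is orthogonal to $V_6(g)=V_3(g)$. The roots orthogonal to $V_{12}(g)=V_4(g)$ form a system $A_1^3$, whose factors $g$ permutes cyclically. So $g$ is not regular, and $P_g$ is a polynomial in $X^6$ divisible by $D_g=(1-X^{12})^6(1-X^6)$.
\end{example}

\subsection{The prime $2$ in real groups}

\begin{lemma}\label{Lem: two}
Let $W$ be real and let $\xi$ have order $q=2^a>1$. If $q$ divides $\delta(g)$, then $P_g(\xi X)=P_g(X)$.
\end{lemma}
\begin{proof}
Since $P_g$ is multiplicative over direct products, we may assume that $W$ is irreducible.

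\emph{Types $A$, $B$, $D$.} Write $\op{ct}(\lambda)$ for the sum of the contents of a partition. The Coxeter numbers of $S_n$ and $B_n$ are
\begin{equation}\label{EQ: contents}
c_\lambda=\tbinom n2-\op{ct}(\lambda)\qquad\text{and}\qquad c_{(\lambda,\mu)}=2\Big(\tbinom n2-\op{ct}(\lambda)-\op{ct}(\mu)\Big)+2|\mu|,
\end{equation}
where the two summands on the right come from the long and the short roots. Adding a rim hook of size $s$, and increasing $n$ by $s$, changes $\binom n2-\op{ct}$ by a multiple of $s$. By the Murnaghan--Nakayama rule \cite[Ch.~10]{GP}, if $\chi(g)\neq0$ then the label of $\chi$ can be built from rim hooks whose sizes are the cycle lengths of $g$, taken in any prescribed order.

In $S_n$, the hypothesis implies that $q$ divides all cycle lengths, except possibly for one cycle of length $1$. Starting with that cycle, we find that $q\mid c_\chi$ whenever $\chi(g)\neq0$. In $B_n$, the hypothesis on long roots gives $q\mid 2s$ for all cycle lengths $s$ of the underlying permutation, with the same possible exception. So $q$ divides the first summand in \eqref{EQ: contents}. The hypothesis on short roots gives $q\mid 2s$ without exception, so $q$ divides the second summand. Finally, for $D_n$ we have $2P_g=\op{tr}_{\CC B_n}(gX^z)$, with $z$ the sum over the long reflections, and only the first summand is involved.

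\emph{The other types.} Let $2^b$ be the largest power of $2$ dividing $|g|$. If $b=a$, take $U=V_q(g)$. Then $W_U=1$ and all $j_i$ are odd, so Prop.~\ref{Prop: chain} applies.

Assume $b>a$ and take $U=V_{2^b}(g)$. Now all $j_i$ are even, so $\xi^z[g]=\iota(\xi^{z_C}[g])$ for $C=W_Ug$. It is then enough to show that $z_C$ acts by a multiple of $q$ in every $\psi\in\op{Irr}(G_C)$ with $\psi(g)\neq0$. As $g$ generates $G_C/W_U$, Clifford theory shows that such a $\psi$ restricts to an irreducible, $g$-stable character of $W_U$.

The space $U$ is the $(-1)$-eigenspace of the involution $g^{|g|/2}$. It has even dimension, because the eigenvalues of $g$ on it are not real. So the roots of $W_U$ are those orthogonal to a positive even number of pairwise orthogonal roots. Taking orthogonal complements one root at a time, we find that $W_U$ is either trivial or listed here:
$$\begin{array}{c|cccccc}
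W&H_3&H_4&F_4&E_6&E_7&E_8\\\hline
W_U&A_1&A_1^2&B_2,\ A_1^2&D_3&D_4A_1,\ A_1^3,\ A_1&D_6,\ D_4,\ A_1^4,\ A_1^2
\end{array}$$
Both summands in \eqref{EQ: contents} are even, so these groups have only even Coxeter numbers. This settles $q=2$.

Let $q\geq4$ and $W_U\neq1$. The order of an eigenvalue divides a degree of $W$ \cite[Thm.~3.4]{Spr}, so $W$ is a Weyl group, $b=3$ and $q=4$. Then $4$ divides $\dim U$, so $W$ is $E_7$ or $E_8$, and $W_U$ is $A_1^s$ or $D_4$. In the first case $g$ permutes the $s$ factors in cycles of even length. A $g$-stable character is thus nontrivial on an even number of factors, and its Coxeter number is divisible by $4$.

In the case $D_4$, formula \eqref{EQ: contents} shows that $4$ divides all Coxeter numbers, except those of the reflection representation $U^\perp$ and its twist by the sign. Their extensions to $G_C$ are twists of $U^\perp$ by linear characters, so it remains to see that $g$ has trace $0$ on $U^\perp$. The $2$-part $x$ of $g|_{U^\perp}$ satisfies $x^4=1$, and $x^2$ fixes no root of $D_4$. Since $B_4$ has index $3$ in the automorphism group of the root system $D_4$, we may view $x$ as a signed permutation. As above, its cycles have even length. A negative $4$-cycle has order $8$, and a positive $2$-cycle or $4$-cycle gives a root fixed by $x^2$. So $x$ consists of two negative $2$-cycles, and $x^2=-1$. The characteristic polynomial of $g$ on $U^\perp$ is therefore a product of $\varphi_d$'s with $4\mid d$, and the trace vanishes.
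\end{proof}

\subsection{Optimality of the exponents}

\begin{theorem}\label{Thm: sharp}
Let $W$ be real, $g\in W$, and $\xi$ a root of unity of order $d$. Put $U=V_d(g)$ and $\ell=\ell_d(g)$. Then
\begin{equation}\label{EQ: leading}
P_{W,g}(\xi X)\equiv\frac1{|W_U|}\sum_{\substack{u\in W_U\\ l_R(ug)=\ell}}P_{W_U,u}(\xi)\,P_{W,ug}(X)\pmod{(1-X)^{\ell+1}}.
\end{equation}
Moreover, $\ell$ is exactly the smallest multiplicity of $\varphi_d$ in $P_{g'}$, as $g'$ ranges over the elements of $W$ that agree with $g$ on $U$.
\end{theorem}
\begin{proof}
All congruences are modulo $(1-X)^{\ell+1}$. We first show that
\begin{equation}\label{EQ: claim}
P(\Theta[g_0];X)\equiv P_{g_0}(X)\qquad\text{for all }g_0\in C_r=W_Ug.
\end{equation}
If $\cd(g_0)>\ell$, both sides are congruent to $0$. So let $\cd(g_0)=\ell$, pick a generic $v\in V^{g_0}$, and put $L=W_v$. The cosets $C_i':=C_i(v,1)=C_i\cap L$ form the chain attached to $v_1,\dots,v_r$ that starts at $C_0'=L$. Let $\Theta'$ be its map. By Lemma~\ref{Lem: key}(b) with $\zeta=1$, the inclusions $C_i'\subset C_i$ intertwine the operators $\Psi$. Hence $\Theta[g_0]=\iota\,\Theta'[g_0]$.

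By \eqref{EQ: drop} and the minimality of $\ell$, the parabolic subgroup $L\cap W_U$ contains no reflection, so it is trivial. Then \eqref{EQ: chain} gives $\Theta'[g_0]=\xi^{z_L}[g_0]$. This is a combination of classes $[w]$ of $L$ with $\cd(w)=\ell$, that is, with $V^w=V^{g_0}$. Every factorization of such a $w$ into $\ell$ reflections of $W$ lies in $L$, so $P_{W,w}/|W|\equiv P_{L,w}/|L|$. It follows that
$$\frac{P(\Theta[g_0];X)}{|W|}\equiv\frac{P_{L,g_0}(\xi X)}{|L|}=\frac{P_{L,g_0}(X)}{|L|}\equiv\frac{P_{W,g_0}(X)}{|W|}.$$
The middle equality is trivial if $L=1$. Otherwise it is Thm.~\ref{Thm: main}(2) for $L$: no hyperplane of $L$ contains $U\subset V_d(g_0)$, so by \eqref{EQ: orbits} all orbits of $g_0$ on the roots of $L$ have length divisible by $d$. This proves \eqref{EQ: claim}.

Combining \eqref{EQ: rotate}, \eqref{EQ: chain} and \eqref{EQ: claim}, we get $P(\iota x;\xi X)\equiv P(\iota\,\xi^{z_{C_r}}x;X)$ for all $x\in\Cl(C_r)$. For $x=[g]$ this is \eqref{EQ: leading}, since the coefficient of $u$ in $\xi^{z_{C_r}}$ is $P_{W_U,u}(\xi)/|W_U|$. For $x=[g']$ it shows that each $P_{g'}$ vanishes at $\xi$ to order at least $\ell$. For $x=\xi^{-z_{C_r}}[g_0]$ with $l_R(g_0)=\ell$, it shows that a linear combination of the $P_{g'}$ vanishes to order exactly $\ell$. So one of the $P_{g'}$ does too.
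\end{proof}

Thus $\varphi_d$ has multiplicity exactly $\ell_d(g)$ in $P_g$ if and only if $\sum_uP_{W_U,u}(\xi)\op{Red}(ug)\neq0$, where $u$ runs as in \eqref{EQ: leading} and $\op{Red}$ counts reduced factorizations. This sum can vanish, so we do not claim that $D_g$ is the whole cyclotomic part of each $P_g$. Likewise, $P_g$ can be a polynomial in a higher power of $X$ than $X^{\pi(g)}$. For instance, a transposition in $S_3$ has $P_g=1-X^6$.

The next example shows that the real statements do not carry over verbatim to complex groups.

\begin{example}\label{Ex: counter}
Let $W=G(6,3,2)$ and $g=\op{diag}(-\omega,\omega^2)$, with $\omega=e^{2\pi i/3}$. We have $W/\{\pm1\}\cong S_3\times\ZZ/2$. The six characters of this quotient have Coxeter numbers $2c_\lambda$ and $2c_\lambda+4$ for $\lambda\vdash3$, and they contribute $(1-X^4)(1-X^6)^2$ to $P_g$. The other characters vanish on the eight reflections, because each $\tau$ is conjugate to $-\tau$. They contribute a multiple of $X^8$, which is zero since $P_g(1)=0$. Hence
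$$P_g=(1-X^4)(1-X^6)^2.$$
Here $\delta(g)=3$, but $P_g$ is not a polynomial in $X^3$. Also $V_3(g)=V$ and $l_R(g)=3$, but $\varphi_3$ has multiplicity $2=\ell_3(g)$. So $\cd$ cannot be replaced by $l_R$ in Defn.~\ref{Def: ell}.
\end{example}

\begin{question}
The group $G(6,3,2)$ is not well-generated. Is $P_g$ a polynomial in $X^{\delta(g)}$ whenever $W$ is well-generated?
\end{question}

\section{The KZ connection and the technical lemma}\label{Sec: KZ}

With Section~\ref{Sec: weighted} in mind, we prove Lemma~\ref{Lem: key} for any $W$-invariant weight $k:\cA\to\ZZ$. We put
$$a_H:=k_H\sum_{w\in W_H}(1-w),$$
and let $z_C$ be the sum of the $a_H$ over the hyperplanes of $W_C$. The previous section used $k=1$. Note that $a_H$ is $k_He_H$ times an idempotent. We view $\CC W$ inside the matrix algebra $A:=\op{End}(\CC W)$, acting by left multiplication.

\subsection{Monodromy at integer parameters}

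Fix a parabolic coset $C$ and write $N=W_C$, $G=G_C$. Choose linear forms $\alpha_H$ with kernels $H$. The KZ equation of $N$ is
\begin{equation}\label{EQ: KZ}
dY=\Omega\,Y,\qquad \Omega:=\sum_{H}a_H\,\frac{d\alpha_H}{\alpha_H},
\end{equation}
with $H$ running over the hyperplanes of $N$. It is integrable on their complement \cite[\S3]{Opd}, and $g^*\Omega=g\Omega g^{-1}$ for $g\in G$. We fix a local solution $Y$ with values in $(\CC N)^\times$.

For $G=N$, Lemma~\ref{Lem: Y} below is due to Opdam \cite[\S3]{Opd}, whose local computation we follow, and Lemma~\ref{Lem: auto}(2) follows from work of Berest and Chalykh \cite[\S7]{BC}. We include proofs because we need both for cosets.

\begin{lemma}\label{Lem: Y}
The solution $Y$ is single-valued. There is a homomorphism $\rho:G\to(\CC G)^\times$, with $\rho(g)\in(\CC N)g$, such that
\begin{equation}\label{EQ: Y}
Y(gx)=g\,Y(x)\,\rho(g)^{-1}\quad(g\in G)\qquad\text{and}\qquad Y(\lambda x)=\lambda^{z_C}Y(x)\quad(\lambda\in\CC^\times).
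\end{equation}
For every reflection $\tau\in N$, the element $\rho(\tau)$ is conjugate to $\tau$ in $(\CC N)^\times$.
\end{lemma}
\begin{proof}
Let $p$ lie on exactly one hyperplane $H$ of $N$, let $\nu$ be a root of $H$, and let $\tau$ generate $W_H$, with $\tau\nu=\eta\nu$. Put $E_i:=\{y\in A\mid\tau y\tau^{-1}=\eta^iy\}$. The operator $\op{ad}a_H$ preserves $E_i$ and has eigenvalues in $e_H\ZZ$. It vanishes on $E_i$ when $e_H\mid i$. Therefore
\begin{equation}\label{EQ: nonres}
i-\op{ad}a_H\ \text{ is invertible on }E_i\text{ for every integer }i\neq0.
\end{equation}
On the line $p+s\nu$, equation \eqref{EQ: KZ} reads $s\,dY/ds=(a_H+\sum_{i\geq1}B_is^i)Y$, with $B_i\in E_i\cap\CC N$ by equivariance. By \eqref{EQ: nonres}, the recursion $S_0=1$, $(i-\op{ad}a_H)S_i=\sum_{j=1}^iB_jS_{i-j}$ has a solution with $S_i\in E_i\cap\CC N$. The series $S(s)=\sum S_is^i$ converges near $0$, since the singularity is a simple pole. Hence
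\begin{equation}\label{EQ: local}
Y(p+s\nu)=S(s)\,s^{a_H}\gamma\qquad\text{for some }\gamma\in(\CC N)^\times.
\end{equation}
This is single-valued in $s$. Loops around the hyperplanes generate the fundamental group of their complement, so $Y$ is single-valued.

The function $g^{-1}Y(gx)$ is again a solution, which defines $\rho(g)$ and shows that $\rho$ is a homomorphism with $\rho(g)\in(\CC N)g$. Contracting $\Omega$ with the Euler field gives $z_C$, which proves the homogeneity. Finally, $S(\eta s)=\tau S(s)\tau^{-1}$ and $\eta^{a_H}=1$, so \eqref{EQ: local} gives $\rho(\tau^j)=\gamma^{-1}\tau^j\gamma$ for all $j$.
\end{proof}

For $v\in V$, let $Y_v$ and $\rho_v$ be the corresponding objects for the parabolic subgroup $N_v=N\cap W_v$. We call an $A$-valued function $F$ \emph{equivariant} if $F(wx)=wF(x)w^{-1}$ for all $w\in N_v$. By \eqref{EQ: Y}, a function $Y\gamma Y_v^{-1}$ with $\gamma\in A$ is equivariant if and only if $\rho(w)\gamma=\gamma\rho_v(w)$ for all $w\in N_v$.

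\begin{lemma}\label{Lem: extend}
An equivariant function $F$ of the form $Y\gamma Y_v^{-1}$ or $Y_v\gamma Y^{-1}$ extends holomorphically to the complement of those hyperplanes of $N$ that do not contain $v$.
\end{lemma}
\begin{proof}
Let $v\in H$ and restrict $F\neq0$ to a line $p+s\nu$ as above. By \eqref{EQ: local} it is meromorphic at $s=0$, and by equivariance its Laurent coefficients satisfy $F_i\in E_i$. The two KZ equations have the same residue $a_H$, so the lowest nonzero coefficient satisfies $(i-\op{ad}a_H)F_i=0$. By \eqref{EQ: nonres}, it has $i=0$. As this holds for all $p$, the function $F$ extends across the generic points of $H$. Hartogs' theorem takes care of the remaining locus, which has codimension $2$.
\end{proof}

In particular, taking $v=0$ and $Y_v=Y$, the function $F_\gamma:=Y\gamma Y^{-1}$ is entire whenever $\gamma$ commutes with $\rho(N)$.

\begin{lemma}\label{Lem: auto}\leavevmode
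\begin{enumerate}
\item For any $x\in V$, the map $\gamma\mapsto F_\gamma(x)$ is injective on the commutant of $\rho(N)$ in $A$.
\item The action of $G$ on $\CC W$ through $\rho$ is a multiple of the regular representation. In particular, $\rho$ extends to an automorphism of $\CC G$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map in the first part is an algebra homomorphism. By continuity, $F_\gamma(x)$ has the same characteristic polynomial as $\gamma$, so the kernel consists of nilpotent elements. The commutant is semisimple, so this ideal is zero.

If $\gamma$ commutes with $\rho(G)$, then $F_\gamma(0)$ commutes with $G$. The commutant of $\rho(G)$ thus has dimension at most $I^2|G|$, where $I=[W:G]$. The multiplicities $n_\chi$ of the action through $\rho$ then satisfy $\sum n_\chi^2\leq I^2|G|$ and $\sum n_\chi\chi(1)=I|G|$. It follows that $\sum(n_\chi-I\chi(1))^2\leq0$. So $n_\chi=I\chi(1)$ for all $\chi$, and $\rho$ is injective on $\CC G$.
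\end{proof}

\begin{definition}
We let $\Psi_C$ be the operator induced by $\rho$ on $\Cl(C)$. It does not depend on $Y$, since another choice conjugates $\rho$ by a unit of $\CC N$.
\end{definition}

Up to the normalization of the parameters, $\Psi_W$ is the operator induced by Malle's permutation \cite{Mal}; this identification is due to Opdam \cite[\S7]{Opd}, and we do not use it.

\subsection{Localizing at an eigenvector}

\begin{proof}[Proof of Lemma~\ref{Lem: key}]
The automorphism $\rho$ permutes the irreducible characters of $G$, so $\Psi_C$ is unitary. If $y$ is the sum of a $G$-class of reflections of $N$, then $\rho(y)$ is central, and by Lemma~\ref{Lem: Y} it has the same character values as $y$. So $\rho(y)=y$, and $\Psi_C$ commutes with $z_C$. Automorphisms preserve the regular trace, which gives $P(\Psi_Wx;X)=P(x;X)$. If $z_C=0$, then $\Omega=0$ and we may take $Y=1$. This proves (a).

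For (b), we claim that \emph{there is a unique $\gamma\in A^\times$ such that $F=Y\gamma Y_v^{-1}$ is equivariant and $F(v)=1$.} By Lemma~\ref{Lem: auto}(2), both $\rho$ and $\rho_v$ make $\CC W$ a free $\CC N_v$-module, so some $\gamma\in A^\times$ makes $F$ equivariant. By Lemma~\ref{Lem: extend}, $F$ and $F^{-1}$ are holomorphic at $v$. The invertible element $F(v)$ commutes with $N_v$, hence with the values of $Y_v$, and replacing $\gamma$ by $\gamma F(v)^{-1}$ achieves $F(v)=1$. If $\gamma'$ is a second such element, then $\gamma^{-1}\gamma'$ commutes with $\rho_v(N_v)$, and $Y_v\gamma^{-1}\gamma'Y_v^{-1}$ takes the value $1$ at $v$. Lemma~\ref{Lem: auto}(1) for $N_v$ gives $\gamma'=\gamma$, as claimed.

If $\beta\in A^\times$ commutes with $N$, then $\beta\gamma\beta^{-1}$ has the same two properties, so it equals $\gamma$. By the double commutant theorem, $\gamma\in\CC N$.

Now let $g\in C'=C(v,\zeta)$, and extend $\rho_v$ to $G_{C'}$ by Lemma~\ref{Lem: Y}. The linear map $\zeta^{-1}g$ fixes $v$ and normalizes $N_v$. So $\widetilde F(x):=g^{-1}F(\zeta^{-1}gx)\,g$ is equivariant, and $\widetilde F(v)=1$. By \eqref{EQ: Y}, applied to both $Y$ and $Y_v$,
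$$\widetilde F=Y\cdot\big(\zeta^{z_C}\rho(g)\big)^{-1}\,\gamma\,\big(\zeta^{z_{C'}}\rho_v(g)\big)\cdot Y_v^{-1}.$$
The uniqueness of $\gamma$ yields
$$\zeta^{z_C}\rho(g)=\gamma\,\big(\zeta^{z_{C'}}\rho_v(g)\big)\,\gamma^{-1}.$$
Since $\gamma$ is a unit of $\CC G$, passing to $\Cl(C)$ gives (b).
\end{proof}

\begin{remark}
Two extreme cases of (b) were known. For $C=W$ and $v$ regular, it is the key lemma of \cite[\S4.4]{Dou}, derived there from a character computation of Brou\'e and Michel \cite{BM}. For $C=W$ and $\zeta=1$, it expresses the compatibility of KZ monodromy with parabolic restriction; see \cite{BE,Sha}.
\end{remark}

\subsection{On the use of the classification}\label{Sec: uniformity}

Hecke algebras play no role above, so the BMR-freeness theorem is not needed. The classification enters only in Lemma~\ref{Lem: two}, and through it in Thm.~\ref{Thm: sharp} for even $d$. Without that lemma, the proof of Thm.~\ref{Thm: main}(2) for real groups still works with $\delta(g)/\gcd(\delta(g),2)$ in place of $\pi(g)$, and with $|g|$ when $g$ is regular. The proofs of Thm.~\ref{Thm: main}(1) and Corol.~\ref{Cor: main} are case-free for all complex reflection groups.

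\section{The weighted enumeration}\label{Sec: weighted}

Following \cite{dHR} and \cite[\S5]{Dou}, give each reflection a weight $w_\cO$ that depends on the orbit $\cO\in\cA/W$ of its hyperplane, and count each factorization with the product of the weights of its factors. Let $z_\cO:=\sum_{V^\tau\in\cO}(1-\tau)$, and let $\op{wt}(\cR)$ be the total weight of all reflections. The Frobenius lemma gives
$$\op{FAC}_{W,g}(\bm w,t)=\frac{e^{t\op{wt}(\cR)}}{|W|}\,\bm P_g(\bm X)\Big|_{X_\cO=e^{-tw_\cO}},\qquad \bm P_g(\bm X):=\op{tr}_{\CC W}\Big(g\prod_\cO X_\cO^{z_\cO}\Big).$$
Let $n_\cO(g)$ be the least number of factors of type $\cO$ in any reflection factorization of $g$. Define $\pi_\cO(g)$ as in Defn.~\ref{Def: pi}, but using only the roots of hyperplanes in $\cO$, and replacing regular vectors by vectors that lie on no hyperplane of $\cO$. This is a multiple of $\pi(g)$. The next theorem extends the factorization in \cite[Thm.~5.5]{Dou} to all elements.

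\begin{theorem}\label{Thm: weighted}
Let $W$ be a complex reflection group and $g$ an arbitrary element of $W$.
\begin{enumerate}
\item The polynomial $\bm P_g$ vanishes to order at least $\ell_d(g)$ at every point whose coordinates are $d$-th roots of unity.
\item There is a polynomial $\Phi$, with constant term $1$ and divisible by no $1-X_\cO$, such that
$$\op{FAC}_{W,g}(\bm w,t)=\frac{e^{t\op{wt}(\cR)}}{|W|}\cdot\Big[\Phi(\bm X)\prod_\cO(1-X_\cO)^{n_\cO(g)}\Big]\Big|_{X_\cO=e^{-tw_\cO\pi_\cO(g)}}.$$
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{Lem: key} was proved for every weight $k$, so Prop.~\ref{Prop: Psi} and Prop.~\ref{Prop: chain} hold with $z=\sum k_\cO z_\cO$.

For the first part, write the point as $(\xi^{k_\cO})_\cO$ with $\xi$ of order $d$. Multiplying each $X_\cO$ by $\xi^{k_\cO}$ replaces $[g]$ by $\xi^z[g]$. By \eqref{EQ: chain} with $U=V_d(g)$, this is a combination of classes $[w]$ with $\cd(w)\geq\ell_d(g)$. Each $\bm P_w$ vanishes at $(1,\dots,1)$ to order $l_R(w)\geq\cd(w)$, which proves the claim.

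For the second part, let $k$ be the indicator function of one orbit $\cO$. The automorphism $\rho$ fixes every class sum of reflections, so $\Psi_W$ preserves $\bm P$. Also $z_{C_r}=0$ as soon as no hyperplane of $\cO$ contains $U$, and this condition may replace $W_U=1$ in Prop.~\ref{Prop: chain}. The two arguments in the proof of Thm.~\ref{Thm: main}(2) therefore apply to the variable $X_\cO$. So does Lemma~\ref{Lem: two}, where the irreducible groups with two orbits are $B_n$, $F_4$ and the even dihedral groups. For $B_n$ the long and short roots were treated separately. For the other two, the case $b=a$ is unchanged, and for $b>a$ we used only that $W_U=1$ or that each summand of \eqref{EQ: contents} is even.

Hence $\bm P_g$ is a polynomial in the variables $X_\cO^{\pi_\cO(g)}$, with constant term $1$. The largest power of $w_\cO$ that divides the generating function is $w_\cO^{n_\cO(g)}$. So the largest power of $1-X_\cO^{\pi_\cO(g)}$ that divides $\bm P_g$ has exponent $n_\cO(g)$.
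\end{proof}

\end{document}
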